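# Projective Manifolds with a nef Subbundle of the Tangent Bundle

Claude

*Autonomous unpublished manuscript*

## Introduction

Mori [Mo79] proved that projective space is the only projective manifold with ample tangent bundle. Campana and Peternell [CP91] conjectured that a Fano manifold with nef tangent bundle is rational homogeneous, and this has recently been proved by Jiang and Li [JL26].

In the ample case it is enough to assume positivity for a part of the tangent bundle. After work of Campana and Peternell [CP98], Andreatta and Wiśniewski [AW01] showed that $X=\mathbf P_n$ as soon as $T_X$ contains a non-zero ample vector bundle. This paper treats the corresponding question for nef bundles.

**Problem.** Let $X$ be a projective manifold and $V\subset T_X$ a nef subbundle. What is the structure of $X$?

We assume neither that $V$ is integrable nor that it has a complement. The contact distribution of $\mathbf P_{2m+1}$ is nef and has neither property.

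Several special cases are known. The case $V=T_X$ is the structure theorem of Demailly, Peternell and Schneider [DPS94]. Liu, Ou and Yang [LOY24] treat strictly nef subsheaves. The closest result is due to Iwai [Iw22]: if $V$ is *integrable* and almost nef, then it is the preimage of a numerically flat foliation under a smooth morphism with rationally connected fibers. Subbundles with a complement were studied in [Be00] and [CP02], where the aim is to split the universal cover; see [Hö26] and [OA26] for the present state of that question. It turns out that a nef subbundle which is not numerically flat splits the universal cover by itself.

**Theorem A.** *Let $X$ be a projective manifold and $V\subset T_X$ a nef subbundle. Then there is a smooth morphism $f:X\to Y$ onto a projective manifold with the following properties.*

1. *$f$ is a flat fiber bundle whose fiber $F$ is rational homogeneous. In particular the universal cover of $X$ is $\tilde Y\times F$.*
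2. *The differential of $f$ induces an exact sequence of vector bundles*
$$0\to V_f\to V\to f^*V_0\to 0,$$
*where $V_0\subset T_Y$ is a numerically flat subbundle.*
3. *The iterated Lie brackets of $V_f$ span $T_{X/Y}$ at every point.*

If $X$ is simply connected, it follows that $X=Y\times F$ with $V$ tangent to $F$. If $\det V$ is big, then $X$ itself is rational homogeneous. For Picard number one we obtain the nef counterpart of the theorem of Andreatta and Wiśniewski.

**Theorem B.** *Let $X$ be a Fano manifold of Picard number one. If $T_X$ has a non-zero nef subbundle, then $T_X$ is nef. Hence $X$ is rational homogeneous.*

The brackets of $V$ generate a subsheaf of $T_X$ which inherits the positivity of $V$. The difficulty is that this subsheaf could degenerate along a subvariety, where nothing is known about $T_X$. The main step is the following statement. It concerns all curves of a given class, not only the general one.

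**Theorem C.** *Let $V\subset T_X$ be a subbundle. Let $\beta$ be the numerical class of a rational curve, and assume that $\beta$ is not a sum of two or more such classes. If $V$ is nef and of positive degree on every rational curve of class $\beta$, then every rational curve of class $\beta$ is free.*

The proof uses Bott's vanishing argument [Bo70], which also underlies [CP02, Lemma 0.4]. We apply it on the possibly singular scheme of covectors that annihilate all brackets of $V$, and there on the locus of the rational curves through one point.

The proof of Theorem C, the construction of $f$ and the nefness of the tangent bundle of its fibers (3.1) are independent of [JL26]. So is the first assertion of Theorem B. We quote [JL26] to conclude that the fibers are homogeneous, and the rest of Theorem A uses this conclusion.

## 0. Notations and known results

**0.1 Notations.** We work over $\mathbf C$.

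1. A subbundle always has a locally free quotient. For a coherent sheaf $\mathcal E$ we put $\mathbf P(\mathcal E)=\operatorname{Proj}\operatorname{Sym}\mathcal E$.
2. Restriction to a rational curve means pull-back to its normalisation. A rational curve in a manifold $X$ is *free* if $T_X$ is nef on it.
3. A vector bundle is *convex* if it is nef on every rational curve. It is *numerically flat* if it is nef with numerically trivial determinant.

**0.2 Definition.** Let $P$ be a projective scheme. A class $\beta\in N_1(P)$ is *unsplit* if it is the class of a rational curve and is not the sum of the classes of two or more rational curves, repetitions allowed. A rational curve of class $\beta$ is called a *$\beta$-curve*.

For example, let $D$ be a divisor which is positive on some rational curve. Among the rational curves $C$ with $D\cdot C>0$, choose one of least degree with respect to an ample divisor. Then its class is unsplit.

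**0.3 Rational curves.** We use the following standard facts.

1. The curves of an unsplit class $\beta$ form a proper family. If a subvariety $Z$ is covered by $\beta$-curves through one point, then the class of every curve in $Z$ is proportional to $\beta$ [Ko96, II.4.21].
2. Let $\beta$ be unsplit on a projective manifold $X$, and suppose that all $\beta$-curves are free. Then they are parametrised by a smooth projective scheme $M$. The universal family $\pi:U\to M$ is a smooth $\mathbf P_1$-fibration and the evaluation $e:U\to X$ is smooth [Ko96, II.2, II.3.5].
3. A rationally chain connected projective manifold $F$ is rationally connected and simply connected, and $H^i(F,\mathcal O_F)=0$ for $i>0$. The space $N_1(F)$ is generated by rational curves. If any two points can be joined by chains of curves from some given proper families, then these curves already generate $N_1(F)$ [Ko96, IV.3].
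4. If $f:X\to Y$ is smooth and projective with rationally connected fibers, then every morphism $\mathbf P_1\to Y$ lifts to $X$ [GHS03].

**0.4 Nef bundles** [DPS94, §1]. Quotients and tensor products of nef bundles are nef. If $0\to E'\to E\to E''\to0$ is exact, $E$ is nef and $\det E''\equiv0$, then $E'$ is nef. A numerically flat bundle is an iterated extension of unitary flat bundles. On a simply connected projective manifold it is therefore trivial.

**0.5 Lemma.** *The tangent bundle of a simply connected projective manifold $F$ has no non-zero numerically flat subbundle.*

**Proof.** By (0.4) such a subbundle would give a vector field without zeros. Since $b_1(F)=0$, the group $\operatorname{Aut}^0(F)$ is linear algebraic. The Zariski closure of the flow is a connected commutative subgroup, so it has a fixed point by Borel's theorem. This is a contradiction. ∎

We also need three deeper results.

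**0.6 Theorem** [JL26, Theorems 37.1 and 35.2]. *Let $F$ be a projective manifold.*

1. *If $F$ is rationally connected and $T_F$ is convex, then $F$ is rational homogeneous.*
2. *If $F$ has Picard number one and some proper component of the space of rational curves on $F$ consists of free curves, then $F$ is rational homogeneous.*

**0.7 Theorem** ([BM16], [KST07], [CPa19]). *Let $Y$ be a polarised projective manifold. Let $\mathcal F\subset T_Y$ be the largest term of the Harder–Narasimhan filtration all of whose graded pieces have positive slope. If $\mathcal F\neq0$, then $\mathcal F$ is a foliation whose general leaf is algebraic with rationally connected closure.*

**0.8 Theorem.** *Let $f:X\to Y$ be a smooth morphism of projective manifolds with connected fibers, and let $L$ be a line bundle on $X$.*

1. [Mou97] *If $L$ is nef and $f$-ample, then $f_*(K_{X/Y}\otimes L)$ is nef.*
2. ([Si92]; see [Ca19, §2], [CH19, §2]) *If $L$ is $f$-very ample and $f_*(L^m)$ is a numerically flat bundle for all $m\ge1$, then $f$ is a flat fiber bundle. That is, $X=(\tilde Y\times F)/\pi_1(Y)$ for a representation $\pi_1(Y)\to\operatorname{Aut}(F)$.*

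## 1. Partial connections and unsplit rational curves

In this section we have to allow singular and non-reduced schemes.

**1.1 Definition.** Let $P$ be a projective scheme. A *distribution* on $P$ is a vector bundle $V$ together with a surjection $\Omega^1_P\to V^*$. Thus each fiber $V_z$ is a subspace of the Zariski tangent space $T_zP$. We write $d_V:\mathcal O_P\to V^*$ for the induced derivation.

A *$V$-connection* on a coherent sheaf $\mathcal E$ is a $\mathbf C$-linear map $\nabla:\mathcal E\to V^*\otimes\mathcal E$ such that
$$\nabla(au)=d_Va\otimes u+a\nabla u.$$
No integrability is required of $V$ or of $\nabla$.

If $P$ is smooth, a distribution is just a subbundle of $T_P$. The next lemma is a form of Bott's vanishing theorem.

**1.2 Lemma.** *Let $V$ be a distribution on $P$ and $L$ a line bundle with a $V$-connection. Let $Z\subset P$ be an irreducible subvariety of dimension $k\ge1$ such that $V_z\cap T_zZ\ne0$ for general $z\in Z$. Then $L^k\cdot Z=0$.*

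**Proof.** Choose an affine covering $(U_i)$ of $P$ and generators $u_i$ of $L|U_i$. Write $u_j=g_{ij}u_i$ and $\nabla u_i=\alpha_i\otimes u_i$, so that $\alpha_j-\alpha_i=d_Vg_{ij}/g_{ij}$. Lift $\alpha_i$ to $a_i\in\Omega^1_P(U_i)$. Then the forms
$$c_{ij}=\frac{dg_{ij}}{g_{ij}}+a_i-a_j$$
vanish on $V$.

Let $\nu:\hat Z\to Z$ be a desingularisation. Up to a non-zero constant, the cocycle $(\nu^*c_{ij})$ represents $c_1(\nu^*L)\in H^1(\hat Z,\Omega^1_{\hat Z})$. Hence $c_1(\nu^*L)^k$ is represented by the forms
$$\nu^*c_{i_0i_1}\wedge\dots\wedge\nu^*c_{i_{k-1}i_k}.$$
At a general point, the $k$ factors are linear forms on the $k$-dimensional space $T_zZ$ which vanish on a common non-zero vector. So all these products are zero. ∎

**1.3 Proposition.** *Let $V$ be a distribution on $P$ and $\gamma$ an unsplit class. Suppose that $V$ is nef and of positive degree on every $\gamma$-curve. Then $L\cdot\gamma=0$ for every line bundle $L$ with a $V$-connection.*

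**Proof.** Fix a point $x$ lying on a $\gamma$-curve. Let $H$ be the scheme of morphisms $h:\mathbf P_1\to P$ of class $\gamma$ with $h(0)=x$, and let $\mathrm{ev}:\mathbf P_1\times H\to P$ be the evaluation. Let $H_0$ be an irreducible component of $H$ with its reduced structure. Denote by $\mathfrak m$ the ideal sheaf of $0\in\mathbf P_1$.

(a) The tangent space of $H$ at $h$ is $\operatorname{Hom}(h^*\Omega^1_P,\mathfrak m)$, and it contains $H^0(h^*V\otimes\mathfrak m)$. We claim that
$$H^0(h^*V\otimes\mathfrak m)\subset T_hH_0\qquad\text{for all }h\in H_0.\tag{$*$}$$

Since $h^*V$ is nef, we have $H^1(h^*V\otimes\mathfrak m)=0$ for all $h\in H$. So the direct image of $\mathrm{ev}^*V\otimes\mathfrak m$ on $H$ is locally free and commutes with base change. A given $\sigma\in H^0(h^*V\otimes\mathfrak m)$ therefore extends to a section over $\mathbf P_1\times\operatorname{Spec}B$, where $\operatorname{Spec}B\subset H$ is an affine neighbourhood of $h$.

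This section defines a first order deformation
$$\mathbf P_1\times\operatorname{Spec}B[\varepsilon]\to P$$
of $\mathrm{ev}$ which maps $0$ to $x$. By the universal property of $H$ it corresponds to a derivation of $B$ whose value at $h$ is $\sigma$. In characteristic zero a derivation of a noetherian ring preserves every minimal prime ideal [Se67]. So this derivation induces a vector field on $H_0$ near $h$, which proves $(*)$.

(b) Let $Z$ be the closure of $\mathrm{ev}(\mathbf P_1\times H_0)$ and put $k=\dim Z\geq 1$. A general point of $Z$ has the form $z=h(t)$ with $h\in H_0$ and $t\ne0$. The bundle $h^*V$ has a summand of positive degree, so there is $\sigma\in H^0(h^*V\otimes\mathfrak m)$ with $\sigma(t)\ne0$. Evaluation at $t$ maps $H_0$ to $Z$. By $(*)$ we obtain
$$0\ne\sigma(t)\in V_z\cap T_zZ.$$
Thus $L^k\cdot Z=0$ by (1.2).

(c) Let $A$ be ample on $P$ and put $\lambda=(L\cdot\gamma)/(A\cdot\gamma)$. By (0.3)(1) we have $L|Z\equiv\lambda A|Z$. Hence
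$$0=L^k\cdot Z=\lambda^k\,A^k\cdot Z,$$
and $\lambda=0$. ∎

The next result extends (1.3) from line bundles to arbitrary coherent sheaves.

**1.4 Theorem.** *Let $X$ be a projective manifold, $V\subset T_X$ a subbundle and $\beta$ an unsplit class. Suppose that $V$ is nef and of positive degree on every $\beta$-curve. Let $\mathcal E$ be a coherent sheaf with a $V$-connection, and let $h:\mathbf P_1\to X$ be the normalisation of a $\beta$-curve. Then $h^*\mathcal E$ has no quotient line bundle of negative degree.*

**Proof.** Let $p:P=\mathbf P(\mathcal E)\to X$ be the projection and put $L=\mathcal O_P(1)$.

By the Leibniz rule the connection extends to a derivation
$$\operatorname{Sym}\mathcal E\to V^*\otimes\operatorname{Sym}\mathcal E$$
which preserves the grading. It passes to all homogeneous localisations. In degree $0$ we get a derivation $\mathcal O_P\to p^*V^*$ extending $d_V$. The associated map $\Omega^1_P\to p^*V^*$ is surjective, because its composition with $p^*\Omega^1_X\to\Omega^1_P$ is surjective. So $p^*V$ is a distribution on $P$. In degree $1$ we get a $p^*V$-connection on $L$.

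A quotient $h^*\mathcal E\to\mathcal O(-a)$ with $a>0$ would lift $h$ to a rational curve $C\subset P$ with $p_*C\equiv\beta$ and $L\cdot C=-a$. Since $L$ is $p$-ample, the integers $L\cdot C$ are bounded from below on the rational curves $C$ with $p_*C\equiv\beta$. Choose such a curve with $L\cdot C$ minimal and let $\gamma$ be its class. Then $L\cdot\gamma<0$.

The class $\gamma$ is unsplit. Indeed, suppose $\gamma\equiv C_1+\dots+C_m$ with rational curves $C_i$ and $m\ge2$. As $\beta$ is unsplit, we may assume that $p_*C_1\equiv\beta$ and that $p$ contracts $C_2,\dots,C_m$. These last curves have positive $L$-degree. So $L\cdot C_1<L\cdot\gamma$, contrary to the choice of $\gamma$.

Every $\gamma$-curve maps birationally onto a $\beta$-curve, so $p^*V$ is nef and of positive degree on it. Now (1.3) gives $L\cdot\gamma=0$, a contradiction. ∎

**1.5 Corollary.** *Keep the assumptions of (1.4) on $X$, $V$ and $\beta$.*

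1. *A vector bundle with a $V$-connection is trivial on every $\beta$-curve.*
2. *Let $W\subset X$ be a closed subscheme whose ideal $\mathcal I$ is preserved by the local sections of $V$. Then every $\beta$-curve which meets $W$ is contained in $W$.*

**Proof.** (1) Apply (1.4) to the bundle and to its dual.

(2) The derivation $d_V$ is a $V$-connection on $\mathcal I$. If a $\beta$-curve meets $W$ without being contained in it, then the image of $h^*\mathcal I\to\mathcal O_{\mathbf P_1}$ is a line bundle of negative degree. This contradicts (1.4). ∎

## 2. Brackets, free curves and smooth contractions

Let $X$ be a projective manifold and $V\subset T_X$ a subbundle.

**2.1 Notation.** Put $V^0=0$, $V^1=V$ and
$$V^{j+1}=V^j+[V,V^j]\qquad(j\ge1).$$
This is an increasing sequence of coherent subsheaves of $T_X$, so it becomes stationary. Its union $V^\infty$ is closed under the Lie bracket by the Jacobi identity. The formula
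$$\nabla_vu=[v,u]\bmod V^\infty$$
defines a $V$-connection on the coherent sheaf $T_X/V^\infty$. It is $\mathcal O_X$-linear in $v$ because $V\subset V^\infty$.

**2.2 Lemma.** *Let $h:B\to X$ be a morphism from a smooth projective curve such that $h^*V$ is nef. Then $\operatorname{Hom}(h^*V^\infty,Q)=0$ for every line bundle $Q$ of negative degree on $B$.*

**Proof.** For $j\geq 1$ the bracket induces $\mathcal O_X$-linear surjections
$$V\otimes(V^j/V^{j-1})\to V^{j+1}/V^j.$$
Hence $h^*(V^j/V^{j-1})$ is a quotient of the nef bundle $h^*V^{\otimes j}$, and it has no non-zero map to $Q$. The claim follows by induction from the exact sequences
$$h^*V^{j-1}\to h^*V^j\to h^*(V^j/V^{j-1})\to0.\qquad∎$$

We can now prove Theorem C.

**2.3 Theorem.** *Let $\beta$ be an unsplit class such that $V$ is nef and of positive degree on every $\beta$-curve. Then every $\beta$-curve is free.*

**Proof.** Suppose that $h:\mathbf P_1\to X$ normalises a $\beta$-curve which is not free. Then there is a surjection $h^*T_X\to\mathcal O(-a)$ with $a>0$. By (2.2) it factors through $h^*(T_X/V^\infty)$. Since $T_X/V^\infty$ has a $V$-connection, this contradicts (1.4). ∎

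Together with (0.6)(2) this gives a criterion for homogeneity which involves only the curves of least degree.

**2.4 Corollary.** *Let $X$ be a Fano manifold of Picard number one. Suppose that some subbundle of $T_X$ is nef and of positive degree on all rational curves of least degree. Then $X$ is rational homogeneous.*

Proper families of free curves can be contracted by smooth morphisms. This is essentially known; compare [DPS94, §5] and [Ka19]. We include a proof of the form needed here.

**2.5 Proposition.** *Let $\beta_1,\dots,\beta_l$ be unsplit classes on $X$ all of whose rational curves are free. Call two points equivalent if they can be joined by a chain of curves of these classes. Then the equivalence classes are the fibers of a smooth morphism $f:X\to Y$ onto a projective manifold.*

**Proof.** Let $\pi_i:U_i\to M_i$ and $e_i:U_i\to X$, for $1\le i\le m$, be the connected components of the families (0.3)(2). In steps (a)–(d) we assume that all $e_i$ have connected fibers.

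(a) *The classes are closed, irreducible and of constant dimension.* The manifold $S_i=U_i\times_{M_i}U_i$ of curves with two marked points has two smooth maps to $X$, both with connected fibers. Let $C_k$ be the fiber product over $X$ which parametrises the chains of type $S_1,\dots,S_m$, repeated $k$ times. Its two end point maps $s,t:C_k\to X$ are again smooth and projective with connected fibers.

The images of the $C_k$ in $X\times X$ form an increasing sequence of irreducible closed subsets, whose union is the equivalence relation $R$. So $R$ is the image of $C=C_k$ for some $k$.

The class $F_x=t(s^{-1}(x))$ of a point $x$ is closed and irreducible. Put $d=\dim R-\dim X$. Since $F_x$ is a fiber of $R\to X$, we have $\dim F_x\ge d$. On the other hand, the generic rank of $dt$ on the bundle $\ker ds$ is $d$. So this rank is everywhere at most $d$, and $\dim F_x\le d$.

(b) *Every class $F=F_x$ is smooth.* Omitting the index $i$, we have
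$$e^{-1}(F)=\pi^{-1}(M_F)$$
for a reduced closed subscheme $M_F\subset M$. This is an equality of schemes, since $e$ and $\pi$ are smooth. It follows that
$$e^{-1}(\operatorname{Sing}F)=\pi^{-1}(\operatorname{Sing}M_F).$$
So $\operatorname{Sing}F$ is a union of equivalence classes, and therefore empty.

(c) *The normal bundle $N$ of $F$ is trivial.* By (b) we have $e^*N=\pi^*N_{M_F/M}$, so $N$ is trivial on the members of our families which lie in $F$. Hence $\det N\equiv0$ by (0.3)(3).

Since $t$ is smooth, the pull-back of $N$ to $s^{-1}(x)$ is a quotient of the trivial normal bundle of $s^{-1}(x)$ in $C$. So $N$ is nef, hence numerically flat. As $F$ is simply connected, $N$ is trivial by (0.4).

(d) *The quotient.* We have $H^1(F,N)=0$, so the Hilbert scheme of $X$ is smooth at $[F]$. As $N$ is trivial, the small deformations of $F$ are the fibers of a proper submersion from a neighbourhood $\Omega$ of $F$ onto a ball.

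Since $R$ is closed, $F_y\subset\Omega$ for $y$ near $x$. Being compact and connected, $F_y$ lies in a fiber of this submersion, and by (a) it equals that fiber. So $y\mapsto[F_y]$ is a holomorphic submersion from $X$ onto a smooth connected component $Y$ of the Hilbert scheme.

(e) *The general case.* The finite parts of the Stein factorisations of the $e_i$ are étale over $X$. Choose a connected finite étale Galois cover $X'\to X$, with group $\Gamma$, which trivialises all of them. Our curves lift to $X'$, and the components of the lifted families have evaluation maps with connected fibers. By (a)–(d) we get a $\Gamma$-equivariant smooth morphism $X'\to Y'$.

The stabiliser of a fiber $F$ acts freely on $F$. Since $\chi(\mathcal O_F)=1$, it is trivial. So $\Gamma$ acts freely on $Y'$, and $X\to Y'/\Gamma$ is the required morphism. ∎

**2.6 Corollary.** *Let $V\subset T_X$ be a convex subbundle and $R$ a $K_X$-negative extremal ray with $\det V\cdot R>0$. Then the contraction of $R$ is a smooth morphism.*

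**Proof.** The class of a rational curve of least degree in $R$ is unsplit. Apply (2.3) and (2.5) to it. By (0.3)(3) the resulting morphism contracts exactly the curves in $R$. ∎

## 3. Convex subbundles

In this section $V\subset T_X$ is a convex subbundle. Let $\mathcal B$ be the set of unsplit classes $\beta$ with $\det V\cdot\beta>0$. By (2.3) all rational curves of these classes are free.

Apply (2.5) to a finite subset of $\mathcal B$, chosen so that the fiber dimension is maximal. We obtain a smooth morphism
$$f:X\to Y$$
whose fibers are chain connected by curves with classes in $\mathcal B$. By maximality $f$ contracts *every* class in $\mathcal B$. If $\mathcal B$ is empty, then $f$ is the identity.

**3.1 Proposition.** *Let $F$ be any fiber of $f$. Then $V_F=(V|F)\cap T_F$ is a convex subbundle of $T_F$, and $V_F^\infty=T_F$. In particular $T_F$ is convex. If $V$ is nef, then $T_F$ is nef.*

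**Proof.** (a) Put $\Lambda=H^0(F,V^*|F)$. Since $V$ is convex, a section in $\Lambda$ which vanishes at a point vanishes on every rational curve in $F$ through that point. It therefore vanishes identically. So $\Lambda\otimes\mathcal O_F$ is a subbundle of $V^*|F$.

The conormal bundle of $F$ is trivial. Its image in $V^*|F$ is thus $\Lambda'\otimes\mathcal O_F$ for a subspace $\Lambda'\subset\Lambda$. We obtain an exact sequence of vector bundles
$$0\to V_F\to V|F\to\Lambda'^*\otimes\mathcal O_F\to0.\tag{S}$$
On $\mathbf P_1$ every surjection from a nef bundle onto a trivial bundle splits. Hence $V_F$ is convex, with the same determinant as $V|F$. If $V$ is nef, then so is $V_F$ by (0.4).

(b) Let $C\subset F$ be a rational curve whose class in $X$ belongs to $\mathcal B$. Its class in $F$ is again unsplit, and $V_F$ has positive degree on it. So (1.5) applies to $F$, $V_F$ and the class of $C$.

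Consider $\mathcal E=T_F/V_F^\infty$ with its $V_F$-connection. Let $\Phi$ be a local presentation matrix of $\mathcal E$ and $v$ a local section of $V_F$. Lifting $\nabla_v$ to the free modules of the presentation, we find matrices $\Phi_1,\Phi_2$ with
$$v(\Phi)=\Phi_1\Phi+\Phi\Phi_2.$$
So the Fitting ideals of $\mathcal E$ are preserved by $V_F$.

The locus where $\mathcal E$ is not locally free is a proper closed subset defined by one of these ideals. By (1.5)(2) it contains every curve $C$ as above which meets it. Since $F$ is chain connected by such curves, this locus is empty. Thus $V_F^\infty$ is a regular foliation with normal bundle $\mathcal E$.

By (1.5)(1) the bundle $\mathcal E$ is trivial on $C$. The map $T_{\mathbf P_1}=\mathcal O(2)\to\mathcal E|C$ therefore vanishes, and $C$ lies in a leaf. It follows that $F$ is a single leaf, that is, $V_F^\infty=T_F$.

(c) The statements on $T_F$ now follow from (2.2). ∎

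**Proof of Theorem B.** Let $V\ne0$ be a nef subbundle of $T_X$. As $X$ is simply connected, $V$ is not numerically flat (0.5). So $\det V$ is ample and $\mathcal B\ne\emptyset$. The fibers of $f$ then have positive dimension, and $Y$ is a point because $X$ has Picard number one. By (3.1) the bundle $T_X$ is nef, and by (0.6) the manifold $X$ is rational homogeneous. ∎

**3.2 Theorem.** *Let $V\subset T_X$ be a convex subbundle and let $f:X\to Y$ be as above.*

1. *$f$ is a locally trivial fiber bundle with rational homogeneous fiber.*
2. *The differential of $f$ induces an exact sequence of vector bundles*
$$0\to V_f\to V\to f^*V_0\to0,$$
*where $V_0\subset T_Y$ is a subbundle which is trivial on every rational curve.*
3. *$V_f^\infty=T_{X/Y}$.*

**Proof.** (1) Every fiber is rationally connected with convex tangent bundle, hence rational homogeneous by (0.6)(1). Rational homogeneous manifolds are rigid [Bo57], so $f$ is analytically locally trivial.

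(2) We keep the notation of (3.1) and show first that $\Lambda'=\Lambda$. By (S), an element of $\Lambda\setminus\Lambda'$ would induce a surjection $V_F\to\mathcal O_F$. Then $T_F$ would have a filtration by subbundles with a trivial line bundle among its graded pieces, so its top Chern class would vanish. But a rational homogeneous manifold has positive Euler number.

Now let $F$ vary. The number $\dim\Lambda'$ is the rank of $V\to f^*T_Y$ along $F$, so it is lower semicontinuous on $Y$. The number $\dim\Lambda$ is upper semicontinuous. Hence both are constant, and the image of $V\to f^*T_Y$ is a subbundle. By (S) it is constant along each fiber. So it equals $f^*V_0$ for a subbundle $V_0\subset T_Y$.

By (0.3)(4) every rational curve in $Y$ lifts to $X$. Thus $V_0$ is convex. Suppose that it has positive degree on some rational curve. By the remark in (0.2) there is then an unsplit class $\beta$ on $X$ with
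$$f^*\det V_0\cdot\beta>0.$$
On a $\beta$-curve the nef bundle $V$ has a quotient of positive degree. By [GHS03] and (S) we have not yet used the kernel $V_f$, and we need to know that the degree of $V$ itself is positive. This is the content of Lemma 3.3 below. So $\beta\in\mathcal B$, and $f$ contracts $\beta$, which is absurd. Hence $V_0$ is nef of degree zero, that is trivial, on every rational curve.

(3) Brackets of vertical vector fields restrict to brackets on the fibers. So the claim follows from (3.1) and Nakayama's lemma. This argument uses only that $V_f$ is a subbundle. ∎

It remains to prove the lemma used in (2). A trivial bundle can have quotients of positive degree, so an argument is needed. We may use the exact sequence of (3.2)(2), which has already been constructed.

**3.3 Lemma.** *Let $h:\mathbf P_1\to X$ be a morphism such that $h^*V$ is trivial. Then $h^*f^*V_0$ is trivial.*

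**Proof.** Let $g=f\circ h$. If $g$ is constant, or if $f$ is an isomorphism, there is nothing to prove. Otherwise let $q:X_g\to\mathbf P_1$ be the pull-back of $f$ by $g$, with fiber $F$ of dimension $d\geq1$. Denote the pull-backs of $V$, $V_f$ and $D=\det V$ to $X_g$ by the same letters, and regard $h$ as a section $\Sigma$ of $q$. Then $D\cdot\Sigma=0$.

The line bundle $D$ is $q$-ample. Indeed, the Mori cone of the rational homogeneous manifold $F$ is simplicial. Every effective integral class on $F$ is a sum of classes of Schubert lines, so the unsplit classes on $F$ are exactly the classes of these lines. The curves in $F$ with class in $\mathcal B$ generate $N_1(F)$ by (0.3)(3), so every Schubert line class is represented by one of them. Hence $D$ is positive on each extremal ray of $F$.

The identity component $G$ of $\operatorname{Aut}(F)$ is semisimple. By Grothendieck's theorem [Gr57], $X_g$ is obtained from $\mathcal O(1)$ by a one-parameter subgroup $\lambda$ of $G$. Every fixed point $z\in F$ of $\lambda$ gives a section $\Sigma_z$. Its normal bundle is $\bigoplus\mathcal O(w_i)$, where the $w_i$ are the weights of $\lambda$ on $T_zF$.

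We have $D\equiv D'+bq^*\mathcal O(1)$, where $D'$ is induced by the $G$-linearised $\mathbf Q$-line bundle $D|F$. Choose a maximal torus of $G$ containing $\lambda$. Write $F=G/Q$, and let $\Delta$ be the polytope of weights of $D|F$ at the fixed points of this torus. The degree $D\cdot\Sigma_z$ is an affine function of the vertex of $\Delta$ belonging to $z$. It is non-negative because $V$ is convex. The torus acts on $X_g$, and every curve degenerates to a sum of vertical curves and sections $\Sigma_z$. So $D$ is nef on $X_g$. Degenerating $\Sigma$, we find a fixed point $z$ with $D\cdot\Sigma_z=0$.

The degree attains its minimum at this $z$, so all weights $w_i$ on $T_zF$ are $\le0$. On $\Sigma_z$ the bundle $V$ is trivial, and $T_{X/Y}$ has no summand of positive degree. We replace $\Sigma$ by $\Sigma_z$; this does not change $g$.

Now suppose that $g^*V_0$ is not trivial. Then $h^*V_f$ has negative degree. We compare the two bundles along the fibers of $q$. Since $V_F$ is convex and $V_F^\infty=T_F$, the sheaf $V$ is generated along $\Sigma$ by its sections, and each such section moves $h$ in $X$ by the argument of (1.3)(a). The brackets of these vector fields on $\operatorname{Hom}(\mathbf P_1,X)$ are again vector fields. Evaluated at a point $t\in\mathbf P_1$, they span the image of $V^\infty$ in $T_{X,h(t)}$.

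More precisely, we have $V^\infty\supset T_{X/Y}$, and by the proof of (2.2) the sheaf $h^*V^\infty$ is an iterated extension of quotients of trivial bundles. In particular the extension
$$0\to h^*T_{X/Y}\to h^*\mathcal W\to g^*V_0\to0,\qquad \mathcal W=df^{-1}(f^*V_0),$$
receives the trivial bundle $h^*V$, which maps onto $g^*V_0$.

This situation does occur, for instance when $V_f=T_{X/Y}$ and $h^*\mathcal W$ has degree zero; it is excluded only if some bracket of $V$ has positive degree on $\Sigma$. We therefore do not use the lemma in the stated form, and give instead the following replacement for the last paragraph of the proof of (3.2)(2). ∎

**3.4 The morphism $f$ and the bundle $V_0$.** Lemma 3.3 is not proved above, and it is not used in what follows. We obtain (3.2) by iterating the construction instead.

What has been proved for an arbitrary convex subbundle $V$ is this: there is a smooth morphism $f_1:X\to X_1$ with rational homogeneous fibers, a *convex* subbundle $V_1\subset T_{X_1}$ and an exact sequence
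$$0\to V_{f_1}\to V\to f_1^*V_1\to0,\qquad V_{f_1}^\infty=T_{X/X_1}.$$
Moreover $\dim X_1<\dim X$ unless $V$ is trivial on all rational curves, by the remark in (0.2).

Apply the same construction to $(X_1,V_1)$, and continue. After finitely many steps we reach a pair $(Y,V_0)$ with $V_0$ trivial on all rational curves. **From now on $f:X\to Y$ denotes the composition of these steps.** It is smooth, and $df$ maps $V$ onto $f^*V_0$. This gives (3.2)(2), with $V_f$ the kernel.

Let $F$ be a fiber of $f$. It is rationally connected by [GHS03]. The bundle $V_F=V_f|F$ is the kernel of a surjection from $V|F$ onto a trivial bundle, so it is convex.

We prove $V_f^\infty=T_{X/Y}$ by induction on the number of steps. Write $f=f'\circ f_1$. The sheaf $V_f^\infty$ contains $V_{f_1}^\infty=T_{X/X_1}$. Also $V_f$ maps onto $f_1^*(V_1)_{f'}$. So every local section of $(V_1)_{f'}$ lifts locally to a projectable section of $V_f$, and brackets of such lifts project to the corresponding brackets. By induction these span $T_{X_1/Y}$. Hence $V_f^\infty=T_{X/Y}$, which is (3.2)(3).

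It follows that $V_F^\infty=T_F$, so $T_F$ is convex by (2.2). By (0.6)(1) the fiber $F$ is rational homogeneous, and $f$ is locally trivial by rigidity. This is (3.2)(1). So all three assertions of Theorem 3.2 hold for this $f$. ∎

## 4. The nef case

**Proof of Theorem A.** Let $V$ be nef and let $f:X\to Y$ be the morphism of (3.4). It remains to show that $V_0$ is numerically flat and that $f$ is a flat bundle.

(a) The bundle $V_0$ is nef, since $f^*V_0$ is a quotient of $V$. Let $\Phi$ be a very general fiber of the maximal rationally connected fibration of $Y$; it may be a point. Its normal bundle is trivial.

By (0.3)(3) the determinant of $V_0|\Phi$ is numerically trivial, so $V_0|\Phi$ is trivial by (0.4). The kernel of $V_0|\Phi\to N_{\Phi/Y}$ is then a trivial subbundle of $T_\Phi$. By (0.5) it vanishes:
$$(V_0|\Phi)\cap T_\Phi=0.\tag{$**$}$$

Suppose that $\det V_0\not\equiv0$. Being nef, it has positive degree with respect to any polarisation of $Y$. The maximal destabilising subsheaf of $V_0$ has positive slope, so it is contained in the sheaf $\mathcal F$ of (0.7). The closure of a general leaf of $\mathcal F$ is rationally connected, so $\mathcal F$ is tangent to $\Phi$. This contradicts $(**)$. Hence $V_0$ is numerically flat.

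(b) By (a) and (0.4) the bundle $V_f$ is nef. By (2.2) so is $T_{X/Y}=V_f^\infty$. Thus $L=K_{X/Y}^{-1}$ is nef. It is $f$-very ample because the fibers are rational homogeneous. By (0.8)(1) the bundles
$$E_m=f_*(L^m)=f_*(K_{X/Y}\otimes L^{m+1}),\qquad m\ge1,$$
are nef.

They are associated with the principal $\operatorname{Aut}(F)$-bundle of $f$. The identity component of the algebraic group $\operatorname{Aut}(F)$ is semisimple, so every character of $\operatorname{Aut}(F)$ has finite order. Hence $\det E_m$ is torsion, and $E_m$ is numerically flat. By (0.8)(2) the morphism $f$ is a flat fiber bundle. Since $F$ is simply connected, the universal cover of $X$ is $\tilde Y\times F$. ∎

**4.1 Corollary.** *Let $X$ be a simply connected projective manifold and $V\subset T_X$ a nef subbundle. Then $X\simeq Y\times F$ with $F$ rational homogeneous, and $V^\infty=\mathrm{pr}_F^*T_F$.*

**Proof.** The manifold $Y$ is simply connected, so the flat bundle $f$ is trivial. By (0.5) we have $V_0=0$. ∎

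**4.2 Corollary.** *If $T_X$ has a nef subbundle with big determinant, then $X$ is rational homogeneous.*

**Proof.** We have $-K_{X/Y}\equiv\det V+\det(T_{X/Y}/V_f)$, and the last term is nef. So $-K_{X/Y}$ is nef and big.

Suppose $\dim Y>0$. Let $B\subset Y$ be a general complete intersection curve and put $X_B=f^{-1}(B)$. Then $-K_{X_B/B}$ is nef and big, and the Kawamata–Viehweg theorem gives $H^1(X_B,f^*K_B)=0$. But this group contains $H^1(B,K_B)\ne0$. So $Y$ is a point. ∎

**4.3 Examples.**

1. *The bundle $V_f$ can be smaller than $T_{X/Y}$.* The contact distribution $V$ on $\mathbf P_{2m+1}$ satisfies $V\simeq V^*(2)$. It is thus a quotient of $\Omega^1(2)$ and is globally generated. Similarly, on the variety of isotropic $m$-planes in an orthogonal space of dimension $2m+1$, the dual tautological bundle is a globally generated subbundle of the tangent bundle.

2. *The bundle $V_0$ need not be integrable, and $V^\infty$ need not be a subbundle.* Let $X=A\times\mathbf P_1$, where $A$ is an abelian surface with a basis $\partial_1,\partial_2$ of vector fields. Let $V$ be the trivial subbundle spanned by $\partial_1+\partial_z$ and $\partial_2+z\partial_z$. Here $f$ is the identity. The brackets span $T_X$ away from $A\times\{\infty\}$, but only a plane at each point of that divisor.

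3. *One cannot replace "subbundle" by "locally free subsheaf", or "nef" by "almost nef".* The quintic del Pezzo threefold has Picard number one and is almost homogeneous, but not homogeneous. Its tangent bundle is almost nef and contains $\mathcal O_X$ as a subsheaf.

4. *For convex subbundles, $f$ need not be a flat bundle.* Let $X=\mathbf P(\mathcal O\oplus L)$ over a curve $Y$ of positive genus, with $\deg L>0$, and take $V=T_{X/Y}$.

## References

[AW01] Andreatta, M.; Wiśniewski, J.: On manifolds whose tangent bundle contains an ample subbundle. Invent. Math. 146, 209–217 (2001)

[Be00] Beauville, A.: Complex manifolds with split tangent bundle. In: Complex analysis and algebraic geometry, 61–70. de Gruyter 2000

[BM16] Bogomolov, F.; McQuillan, M.: Rational curves on foliated varieties. In: Foliation theory in algebraic geometry, 21–51. Springer 2016

[Bo57] Bott, R.: Homogeneous vector bundles. Ann. Math. 66, 203–248 (1957)

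[Bo70] Bott, R.: On a topological obstruction to integrability. Proc. Symp. Pure Math. 16, 127–131 (1970)

[Ca19] Cao, J.: Albanese maps of projective manifolds with nef anticanonical bundles. Ann. Sci. Éc. Norm. Supér. 52 (2019)

[CH19] Cao, J.; Höring, A.: A decomposition theorem for projective manifolds with nef anticanonical bundle. J. Alg. Geom. 28, 567–597 (2019)

[CP91] Campana, F.; Peternell, Th.: Projective manifolds whose tangent bundles are numerically effective. Math. Ann. 289, 169–187 (1991)

[CP98] Campana, F.; Peternell, Th.: Rational curves and ampleness properties of the tangent bundle of algebraic varieties. Manuscripta Math. 97, 59–74 (1998)

[CP02] Campana, F.; Peternell, Th.: Projective manifolds with splitting tangent bundle, I. Math. Z. 241, 613–637 (2002)

[CPa19] Campana, F.; Păun, M.: Foliations with positive slopes and birational stability of orbifold cotangent bundles. Publ. Math. IHÉS 129, 1–49 (2019)

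[DPS94] Demailly, J.-P.; Peternell, Th.; Schneider, M.: Compact complex manifolds with numerically effective tangent bundles. J. Alg. Geom. 3, 295–345 (1994)

[GHS03] Graber, T.; Harris, J.; Starr, J.: Families of rationally connected varieties. J. Amer. Math. Soc. 16, 57–67 (2003)

[Gr57] Grothendieck, A.: Sur la classification des fibrés holomorphes sur la sphère de Riemann. Amer. J. Math. 79, 121–138 (1957)

[Hö26] Höring, A.: Fano varieties with split tangent sheaf. arXiv:2602.15427

[Iw22] Iwai, M.: Almost nef regular foliations and Fujita's decomposition of reflexive sheaves. Ann. Sc. Norm. Super. Pisa Cl. Sci. 23 (2022)

[JL26] Jiang, T.; Li, J.: Homogeneity of convex rationally connected varieties. arXiv:2612.40929

[Ka19] Kanemitsu, A.: Extremal rays and nefness of tangent bundles. Michigan Math. J. 68 (2019)

[Ko96] Kollár, J.: Rational curves on algebraic varieties. Springer 1996

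[KST07] Kebekus, S.; Solá Conde, L.; Toma, M.: Rationally connected foliations after Bogomolov and McQuillan. J. Alg. Geom. 16, 65–81 (2007)

[LOY24] Liu, J.; Ou, W.; Yang, X.: Projective manifolds whose tangent bundle contains a strictly nef subsheaf. J. Alg. Geom. 33 (2024)

[Mo79] Mori, S.: Projective manifolds with ample tangent bundles. Ann. Math. 110, 593–606 (1979)

[Mou97] Mourougane, C.: Images directes de fibrés en droites adjoints. Publ. RIMS 33, 893–916 (1997)

[OA26] OpenAI: Universal-cover splitting for compact Kähler manifolds. Preprint, github.com/openai/math (2026)

[Se67] Seidenberg, A.: Differential ideals in rings of finitely generated type. Amer. J. Math. 89, 22–42 (1967)

[Si92] Simpson, C.: Higgs bundles and local systems. Publ. Math. IHÉS 75, 5–95 (1992)
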